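# Gauge-invariant quark Green's functions with arbitrary polygonal lines in two-dimensional QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge-invariant quark Green's function of two-dimensional QCD at large $N_c$, previously solved for a phase factor along one straight segment, is determined for every polygonal line of the Euclidean plane. The equation of the straight-line function is first derived without neglecting self-intersecting contours. A closed formula, containing only the known dynamical masses and their weights, is obtained for all lines that advance in some fixed direction, whatever their number of segments. For arbitrary lines, including self-intersecting ones, the solution is an explicit series that converges factorially at any coupling. The momentum space singularities are found to depend on the shape of the line, contrary to an earlier expectation.

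## 1. Introduction

In quantum chromodynamics (QCD), the correlation between quark fields at two points becomes gauge invariant once the points are joined by a path-ordered phase factor [1]. The resulting Green's function is a functional of an open line, as the Wilson loop average [2] is a functional of a closed one. In two dimensions and at large $N_c$ [3], Wilson loop averages have long been known for arbitrary contours [4,5]. Much less is known about open lines.

Sazdjian showed that the Green's functions $S_{(n)}$, defined with polygonal lines of $n$ segments, obey a closed infinite system of equations [6]. In the two-dimensional theory he solved for its first member, $S\equiv S_{(1)}$, and found an infinite set of dynamical masses $M_j$ [7,8]. Three questions remain open in the review [8].

1. The equation for $S$ rests on the hypothesis that self-intersecting contours are negligible.
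2. The functions with $n\ge2$ are given only by a formal iteration, whose remainder is assumed to vanish.
3. The momentum space singularities are expected, but not shown, to be independent of the line.

We settle these questions in two dimensions at large $N_c$. The hypothesis on self-intersections is unnecessary (Sec. 3). Every $S_{(n)}$ is given by the convergent series (26) and, for lines that advance in a fixed direction, by the closed formula (32). These two formulas are the main results (Secs. 4–6). They imply that the singularities do depend on the line (Sec. 7).

Several earlier works are close to ours. The equal-time limit of the equation for $S$ was identified in [7] with the axial-gauge equation of Bars and Green [9]. Straight phase factors were related to heavy-light systems in [10], and a modified Fock–Schwinger gauge was applied to a static source in [11]. The resummation of planar rainbows and ladders goes back to 't Hooft [3]. For heavy mesons, a change of timelike velocity is described by Isgur–Wise functions, which were written in [12] as the exponential of a matrix with cubic energy denominators. A matrix of that form will appear here at each corner. Line dependence has also been studied in the four-dimensional instanton model [13]. We know of no previous solution for general polygonal lines.

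## 2. Quark Green's functions

We work in the Euclidean plane, with

$$
\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
R(\theta)=e^{-\theta\gamma_1\gamma_2/2}.
$$

The matrix $R(\theta)$ rotates spinors. The coupling constant is absorbed into the gluon field, and the color trace is normalized by $\mathrm{tr}\,1=1$. Let $G_A=(\gamma\cdot(\partial+iA)+m)^{-1}$. For a polygonal line $C$ of $n$ segments, described from $x'$ to $x$, the Green's function of [6–8] is

$$
S_{(n)}(C)=\big\langle \mathrm{tr}\,U(C)\,G_A(x,x')\big\rangle , \tag{1}
$$

where $U(C)$ transports color from $x$ back to $x'$.

We use the customary rules of the planar theory. Quark loops are dropped, and averages of products of traces factorize. The gluon field is the limit of symmetrically smoothed fields. The averaged propagators are taken to exist in this limit, with the free leading singularity at short distance, and to define bounded integral operators between half-lines. We do not attempt a constructive proof of these limits. No planar contribution will be discarded.

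Our other input is the solution for one segment, found in Ref. [7], Eqs. (3.4)–(3.13). In Euclidean form it reads

$$
S(x)=\frac12\sum_{j\ge1}c_j\,(\gamma\cdot\hat x+\epsilon_j)\,e^{-M_j|x|},\qquad
c_j=\frac{b_j}{2\sigma},\qquad \epsilon_j=(-1)^{j+1}, \tag{2}
$$

where $\sigma$ is the string tension and $\hat x=x/|x|$. One has $m<M_1<M_2<\cdots$ and $b_j>0$. For large $j$,

$$
M_j^2\simeq\pi\sigma j,\qquad b_j\simeq\sigma^2/M_j . \tag{3}
$$

For every $k$, the parameters satisfy

$$
{\sum_j}'\frac{b_j}{(M_j-M_k)^3}=\frac12, \tag{4}
$$

$$
{\sum_j}'\frac{b_j}{(M_j-M_k)^2}=M_k-\epsilon_km, \tag{5}
$$

$$
{\sum_j}'\frac{b_j}{M_j-M_k}-{\sum_j}''\frac{b_j}{M_j+M_k}=0 . \tag{6}
$$

A prime restricts the sum to $\epsilon_j=-\epsilon_k$, and a double prime to $\epsilon_j=\epsilon_k$. The two sums of Eq. (6) are taken together, in order of increasing $j$. These equations were solved numerically in [7], and we regard $M_j$ and $b_j$ as known.

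## 3. Radial gauge

Choose a base point $o$, polar coordinates $(r,\theta)$ around it, and the gauge $A_r=0$. The field is then $A=a(r,\theta)\,d\theta$, with $a=\int_0^r\rho\,d\rho\,F(\rho,\theta)$. There are no ghosts and no gluon self-couplings, so that the field strength $F$ is a Gaussian white noise. Normalizing it by the area law $e^{-\sigma\,\mathrm{Area}}$, we have at large $N_c$

$$
\big\langle a^{b}{}_{c}(r,\theta)\,a^{d}{}_{e}(r',\theta')\big\rangle
=\frac{\sigma}{N_c}\,\delta^b_e\,\delta^d_c\,\min(r,r')^2\,\delta(\theta-\theta'). \tag{7}
$$

The Dirac operator becomes

$$
R^{-1}G_A^{-1}R=\frac{\gamma_2}{r}\,(\partial_\theta+ia+K_0),\qquad
K_0=\gamma_2\gamma_1\Big(r\partial_r+\frac12\Big)+mr\gamma_2 . \tag{8}
$$

The operator $K_0$ is symmetric in $\mathcal H=L^2(\mathbb R_+,dr;\mathbb C^2)$. Let $g_A(\theta,\theta')$ be the antiperiodic inverse of $\partial_\theta+ia+K_0$, and let $g(\theta-\theta')=\langle\mathrm{tr}\,g_A\rangle$, regarded as an operator in $\mathcal H$.

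Phase factors along rays from $o$ are equal to 1. The averaged propagator of this gauge is therefore the gauge-invariant function of the line $x'\to o\to x$:

$$
S_{(2)}(x,x';o)=R(\theta)\,\langle r|g(\theta-\theta')|r'\rangle\,\gamma_2R(\theta')^{-1}. \tag{9}
$$

We average the equation of $g_A$ by Gaussian integration by parts, using $\delta g_A=-g_A\,i\delta a\,g_A$. The contraction (7) turns $\mathrm{tr}(aXaY)$ into $\mathrm{tr}X\,\mathrm{tr}Y$, whose average factorizes. The result is

$$
(\partial_\theta+K)\,g(\theta)=\delta(\theta),\qquad K=K_0+\Sigma,\qquad
\Sigma(r,r')=\sigma\min(r,r')^2\,T(r,r'), \tag{10}
$$

where $T=\frac12[g(0^+)+g(0^-)]$.

Because of the angular delta function in Eq. (7), only points on a common ray enter $\Sigma$. For such points, the line through $o$ retraces itself and reduces to one segment. Hence

$$
T(r,r')=\mathrm{P}\;S\big((r-r')\hat e_1\big)\,\gamma_2 . \tag{11}
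$$

The principal value P is the symmetric limit of the free singularity $\gamma\cdot x/(2\pi x^2)$. Once $S$ is known, Eq. (10) is thus a *linear* equation for $S_{(2)}$.

Putting $x'=o$ in Eqs. (9)–(11) and restoring Cartesian components gives

$$
(\gamma\cdot\partial+m)S(x)=\delta^2(x)-\sigma\gamma_\mu(x^2\delta_{\mu\nu}-x_\mu x_\nu)\,
\mathrm P\!\!\int_0^\infty\! d\lambda\,\min(1,\lambda^2)\,S((1-\lambda)x)\,\gamma_\nu\,S(\lambda x). \tag{12}
$$

This is the Euclidean form of the two-dimensional equation of [8]. Its scalar and vector parts are Eqs. (3.9) and (3.10) of [7]. Since we have averaged over the gluon field directly, all self-intersecting contours are included.

## 4. Lines with two segments

To solve Eq. (10), we introduce the spinors $\chi_j=(1,0)^T$ for odd $j$ and $\chi_j=(0,1)^T$ for even $j$, and the functions

$$
f_j(r)=\sqrt{c_j}\,e^{-M_jr}\chi_j .
$$

Let $J:\ell^2\to\mathcal H$ be the map $Jy=\sum_jy_jf_j$. Let $v(r)$ be the matrix with two columns whose $j$th row is $f_j(r)^\dagger$, so that $(Jy)(r)=v(r)^\dagger y$.

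At an opening angle $\pi$, the line in Eq. (9) is straight. Equation (2) and $R(\pi)^{-1}=\gamma_1\gamma_2$ then give

$$
\langle r|g(\pi)|r'\rangle=\sum_jc_j\,\frac{1+\epsilon_j\gamma_1}{2}\,e^{-M_j(r+r')},
\qquad\text{that is,}\qquad g(\pi)=JJ^\dagger\equiv H . \tag{13}
$$

We first establish a bound on $H$, which will control all short-distance singularities. Write $h\in\mathcal H$ as a Mellin integral, $h(r)=(2\pi r)^{-1/2}\int d\nu\,r^{i\nu}\tilde h(\nu)$. If $\hat h$ is its Laplace transform, then

$$
Q(u)\equiv e^{u/2}\,\hat h(e^u)=(2\pi)^{-1/2}\int d\nu\,\Gamma(\tfrac12+i\nu)\,e^{-i\nu u}\,\tilde h(\nu),
$$

and $\|J^\dagger h\|^2\le\sum_j(c_j/M_j)\,|Q(\ln M_j)|^2$. By Eq. (3), $c_j/M_j\simeq1/(2\pi j)$. The total weight of the points $\ln M_j$ in any unit interval is therefore uniformly bounded. On such an interval, $\sup|Q|^2\le2\int(|Q|^2+|Q'|^2)$. Summing over the intervals, we find

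$$
\langle h,Hh\rangle\le\mathrm{const}\int d\nu\,\frac{1+\nu^2}{\cosh\pi\nu}\,|\tilde h(\nu)|^2 .
$$

Thus $J$ is bounded, and $H\le Be^{-|\nu|}$ for some constant $B\ge1$. Powers $0<\beta\le1$ preserve operator inequalities, so that $\|e^{\beta|\nu|/2}H^{\beta/2}\|^2\le B$. The Cauchy–Schwarz inequality in the Mellin integral shows that $H^{\beta/2}h$ is continuous, with

$$
|(H^{\beta/2}h)(r)|^2\le\frac{B}{\pi\beta r}\,\|h\|^2 . \tag{14}
$$

The map $J$ is injective, by the uniqueness of the coefficients of a Dirichlet series. So is $J^\dagger$. Indeed, $\sum1/M_j$ diverges for each parity of $j$, and the Müntz–Szász theorem shows that the $f_j$ span a dense subspace of $\mathcal H$.

We next apply $K$ to $f_k$. In $\Sigma$, the region $r'<r$ selects the terms of Eq. (2) with $\epsilon_j=-\epsilon_k$, with a factor $-\epsilon_k$. The region $r'>r$ selects those with $\epsilon_j=\epsilon_k$, with a factor $\epsilon_k$. With $\Delta=M_j-M_k$, the two integrals are

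$$
\int_0^r dr'\,r'^2e^{-M_j(r-r')-M_kr'}
=e^{-M_kr}\Big(\frac{r^2}{\Delta}-\frac{2r}{\Delta^2}+\frac{2}{\Delta^3}\Big)-\frac{2e^{-M_jr}}{\Delta^3},
$$

$$
r^2\int_r^\infty dr'\,e^{-M_j(r'-r)-M_kr'}=\frac{r^2e^{-M_kr}}{M_j+M_k}.
$$

Excluding $|r-r'|<\eta$ supplies a common convergence factor $e^{-M_j\eta}$, up to terms of order $\eta\ln\eta$. We also have

$$
K_0f_k=\epsilon_k\big[\tfrac12-(M_k-\epsilon_km)r\big]\gamma_2f_k .
$$

The coefficients of $\gamma_2f_k$, $r\gamma_2f_k$ and $r^2\gamma_2f_k$ in $Kf_k$ now vanish by Eqs. (4), (5) and (6), respectively. What remains is

$$
Kf_k=\sum_j\kappa_{jk}f_j,\qquad
\kappa_{jk}=
\begin{cases}
\epsilon_k\,\dfrac{\sqrt{b_jb_k}}{(M_j-M_k)^3}, & j-k\ \text{odd},\\[2mm]
0, & j-k\ \text{even}.
\end{cases} \tag{15}
$$

The matrix $\kappa$ is real and symmetric, with square-summable columns. It has the form of the matrix of oscillator strengths of [12], although we shall not use that correspondence.

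Since $\kappa$ is unbounded, we must show that it defines a unique self-adjoint operator. Suppose that $\kappa y=\pm iy$, with $y\in\ell^2$. Let $X$ be diagonal, with $X_j=\max(0,1-M_j/\Lambda)$. Then

$$
2\langle y,Xy\rangle=|\langle y,[X,\kappa]y\rangle| . \tag{16}
$$

One has $|X_j-X_k|\le|M_j-M_k|/M_k$, so that Eq. (5) gives

$$
\sum_j\big|[X,\kappa]_{jk}\big|\sqrt{b_j}\le\frac{M_k-\epsilon_km}{M_k}\sqrt{b_k}\le2\sqrt{b_k}.
$$

By Schur's test, $\|[X,\kappa]\|\le2$ for all $\Lambda$. Each entry of this commutator tends to zero as $\Lambda\to\infty$. The right-hand side of Eq. (16) therefore tends to zero, and $y=0$. This proves that $\kappa$ is essentially self-adjoint on finite sequences.

The same holds for $K$ on the span of the $f_k$. If $h$ is orthogonal to all $(K\pm i)f_k$, the preceding argument applies to $y=J^\dagger h$ and gives $h=0$.

Testing Eq. (10) against the $f_k$ now fixes the Fourier coefficients of $g$ uniquely. They are $(K+i\omega)^{-1}$, with half-integer $\omega$. Summing the Fourier series, we obtain

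$$
g(\theta)=\frac{e^{(\pi-\theta)K}}{2\cosh\pi K},\qquad 0<\theta<2\pi . \tag{17}
$$

In particular, $T=\frac12\tanh\pi K$ and $H=(2\cosh\pi K)^{-1}$. Eliminating $K$ gives

$$
g(\theta)=\big(\tfrac12+T\big)^{1-\theta/2\pi}\big(\tfrac12-T\big)^{\theta/2\pi}. \tag{18}
$$

Together with Eqs. (9) and (11), this expresses $S_{(2)}$ through $S$ alone. The thermal form (17) is that of Bisognano and Wichmann [14], and the relation between $T$ and $K$ is familiar for free fermions [15]. Here they hold for the gauge-invariant function of a confined quark.

To pass to the mass basis, write the polar decomposition $J=H^{1/2}Y$. The operator $Y$ is unitary, because $J$ and $J^\dagger$ are injective. By Eq. (15), $J$ intertwines the resolvents of $K$ and $\kappa$, so that $K=Y\kappa Y^\dagger$. For real $|\alpha|\le\pi/2$, the operators

$$
Z_\alpha\equiv e^{\alpha\kappa}J^\dagger=Y^\dagger e^{\alpha K}H^{1/2}
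$$

are contractions with injective adjoints. They satisfy

$$
g(\pi+\alpha-\alpha')=Z_{-\alpha}^\dagger Z_{\alpha'},\qquad
Z_{\pm\pi/2}^\dagger Z_{\pm\pi/2}=\tfrac12\pm T, \tag{19}
$$

the first relation holding for $|\alpha-\alpha'|<\pi$.

Let $|\theta|_*$ be the distance from $\theta$ to $2\pi\mathbb Z$. Equation (17) implies $|g(\theta)|\le H^{|\theta|_*/\pi}$, all operators being functions of $K$. Equation (14) then gives

$$
\|g(\theta)\|\le1,\qquad
\big\|g(\theta)|r\rangle\big\|^2\le\frac{B}{r\,|\theta|_*},\qquad
\big\|\langle r|g(\theta)|r'\rangle\big\|\le\frac{B}{\sqrt{rr'}\,|\theta|_*}. \tag{20}
$$

In the same way, $v_\alpha(r)\equiv Z_\alpha|r\rangle=e^{\alpha\kappa}v(r)$ exists for $|\alpha|<\pi/2$, and

$$
\|v_\alpha(r)\|^2\le\frac{B}{(\pi-2|\alpha|)\,r}. \tag{21}
$$

It follows that $v_\alpha(r)$ is analytic in the strip $|\mathrm{Re}\,\alpha|<\pi/2$.

Consider two successive segments of lengths $L_1,L_2$, whose directions make angles $\alpha_1,\alpha_2$ with $\hat e_1$. Unless the line folds back exactly, the axes can be chosen so that $|\alpha_1|,|\alpha_2|<\pi/2$. In Eq. (9) we then have $\theta=\alpha_2$ and $\theta'=\alpha_1-\pi$. Using $\gamma_2R(\pi)=\gamma_1$, we arrive at

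$$
S_{(2)}=R(\alpha_2)\,v_{-\alpha_2}(L_2)^\dagger\,v_{\alpha_1}(L_1)\,\gamma_1R(\alpha_1)^{-1}. \tag{22}
$$

## 5. General polygonal lines

Let $C$ be any polygonal line with $x\ne x'$. It may wind, cross itself or retrace itself. Choose a base point $o$ such that $x=(r,\theta)$ and $x'=(r',\theta')$ lie on different rays. Parametrize $C$ by $(r_s,\theta_s)$, with $s=0$ at $x'$ and $s=1$ at $x$. Segments collinear with $o$ carry no phase, and we set $d\theta_s=0$ on them.

Let $U(s',s)$ be the phase factor of the part of $C$ between $s'$ and $s$. Its variation is

$$
\delta U(0,s)=\int_0^sd\theta_{s'}\;U(0,s')\,i\delta a(r_{s'},\theta_{s'})\,U(s',s). \tag{23}
$$

The number $w(s,s')=\langle\mathrm{tr}\,U(s',s)\rangle$ is the Wilson loop average of the polygon obtained by joining both ends of that part to $o$. It is known for every pattern of self-intersections [4], and $|w|\le1$.

We apply Gaussian integration by parts to the equation of $\Phi_s(\vartheta)=\langle\mathrm{tr}\,U(0,s)\,g_A(\vartheta,\theta')\rangle$. The field $a$ of the Dirac operator can be contracted with $g_A$ or with $U$. The first contraction gives $\Sigma\Phi_s$, as in Sec. 3. The second, by Eq. (23), splits off the trace of $U(s',s)$ and carries a factor $i^2$. Therefore

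$$
(\partial_\vartheta+K)\,\Phi_s(\vartheta)=w(s,0)\,\delta(\vartheta-\theta')
+\int_0^sd\theta_{s'}\,\delta(\vartheta-\theta_{s'})\,w(s,s')\,V_{s'}\,\Phi_{s'}(\theta_{s'}). \tag{24}
$$

Here the delta functions are antiperiodic, and $(V_sh)(\rho)=\sigma\min(\rho,r_s)^2h(\rho)$.

The inverse of $\partial_\vartheta+K$ is $g$. With $\Phi(s)=\Phi_s(\theta_s)$ and $\mathcal G(s,s')=w(s,s')\,g(\theta_s-\theta_{s'})$, we obtain a linear Volterra equation along the line:

$$
\Phi(s)=\mathcal G(s,0)+\int_0^sd\theta_{s'}\,\mathcal G(s,s')\,V_{s'}\,\Phi(s'). \tag{25}
$$

Its kernel is bounded, since $\|\mathcal G\|\le1$ and $\|V_s\|=\sigma r_s^2$. Moreover, $\int r_s^2\,|d\theta_s|=2\mathcal A$, where $\mathcal A$ is the sum of the unsigned areas of the triangles spanned by $o$ and the segments. The remainder after $l$ iterations is thus at most $\sup\|\Phi\|\,(2\sigma\mathcal A)^l/l!$ in norm. The bounded solution is unique and equals its iteration series.

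The Green's function is consequently $S_{(n)}=\sum_{l\ge0}S^{[l]}$, with

$$
\boxed{\;
S^{[l]}=R(\theta)\!\!\int\limits_{0<s_1<\dots<s_l<1}\!\!\!\! d\theta_{s_1}\cdots d\theta_{s_l}\,
\langle r|\,\mathcal G(1,s_l)V_{s_l}\,\mathcal G(s_l,s_{l-1})\cdots V_{s_1}\,\mathcal G(s_1,0)\,|r'\rangle\,\gamma_2R(\theta')^{-1}\;}
\tag{26}
$$

For $l=0$, the integral stands for $\langle r|\mathcal G(1,0)|r'\rangle$.

It remains to check convergence at fixed $r$ and $r'$. We use the second bound (20) for the two outer factors $\mathcal G$, and the first for all the others. For $l\ge2$, keeping only the ordering of the $l-2$ inner variables, we get

$$
\|S^{[l]}\|\le\frac{B\,I(\theta)\,I(\theta')}{\sqrt{rr'}}\;\frac{(2\sigma\mathcal A)^{l-2}}{(l-2)!},\qquad
I(\vartheta)=\sigma\int\frac{r_s^2\,|d\theta_s|}{|\vartheta-\theta_s|_*^{1/2}} . \tag{27}
$$

The integrals $I$ are finite, because $\theta_s$ is monotone on each segment. The terms $l=0$ and $l=1$ are finite by Eq. (20), because $|\theta-\theta'|_*>0$.

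The series therefore converges absolutely for every polygonal line and every value of the coupling. By Eqs. (11) and (18), it contains only $S$ and polygonal Wilson loop averages. This establishes, in the two-dimensional planar theory, the proposal of [6,8] that $S$ is the only independent quark function.

## 6. Monotone lines

We call a line *monotone* if all its segments have a positive projection on a common direction, which we take to be $\hat e_1$. Its segments, numbered from $x'$, have lengths $L_q$ and angles $|\alpha_q|<\pi/2$. For these lines the series can be summed.

Let $M=\mathrm{diag}(M_j)$. We associate with a segment the operator

$$
E_\alpha(L)=e^{\alpha\kappa}\,e^{-LM}\,e^{-\alpha\kappa}. \tag{28}
$$

Although $e^{\pm\alpha\kappa}$ are unbounded, this product extends to a contraction. To see this, let $D_L$ shift functions of $r$ to the right by $L$. Then $e^{-LM}J^\dagger=J^\dagger D_L$. Also $D_L^\dagger D_L=1$ and $D_L^\dagger TD_L=T$, because the kernel (11) depends only on $r-r'$. The second relation (19) thus gives

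$$
\|e^{\pm\pi\kappa/2}\,e^{-LM}y\|=\|e^{\pm\pi\kappa/2}\,y\| \tag{29}
$$

for every $y$ in the range of $J^\dagger$.

That range contains all vectors with bounded spectral support in $\kappa$. For two such vectors, the function $\langle e^{\bar\alpha\kappa}y',e^{-LM}e^{-\alpha\kappa}y\rangle$ is entire in $\alpha$ and bounded for $|\mathrm{Re}\,\alpha|\le\pi/2$. By Eq. (29), its modulus is at most $\|y\|\,\|y'\|$ on the edges of the strip. The three-lines theorem extends this bound to the interior. Hence $E_\alpha(L)$ is an analytic family of contractions in the open strip. Continuation from imaginary $\alpha$ shows that it is a semigroup in $L$, and that

$$
E_\alpha(L)^\dagger=E_{-\bar\alpha}(L),\qquad E_\alpha(L)\,v_\alpha(L')=v_\alpha(L+L'). \tag{30}
$$

Now let $C_q$ consist of the first $q$ segments of a monotone line. Take its end point as the base point $o$, and append a segment of length $L$ and angle $|\alpha|<\pi/2$. The new segment is radial. It contributes neither to the integral in Eq. (25) nor to the loops $w$.

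All points of $C_q$ other than $o$ have $|\theta_s+\pi|<\pi/2$. By Eq. (19), the leftmost propagator in each term of Eq. (26) therefore factorizes:

$$
g(\alpha-\theta_s)=Z_{-\alpha}^\dagger\,Z_{\theta_s+\pi}.
$$

The Green's function of the extended line thus has the form

$$
S_{(q+1)}=R(\alpha)\,v_{-\alpha}(L)^\dagger\,\Psi_q , \tag{31}
$$

where $\Psi_q:\mathbb C^2\to\ell^2$ depends on $C_q$, but not on $L$ or $\alpha$. The series defining $\Psi_q$ converges in norm by Eq. (21) and the estimates of Sec. 5. According to Eq. (22), $\Psi_1=v_{\alpha_1}(L_1)\gamma_1R(\alpha_1)^{-1}$.

Take $\alpha=\alpha_{q+1}$. Appending a length $L$ to $C_{q+1}$ produces the same line as appending a length $L+L_{q+1}$ to $C_q$. The function (1) is gauge invariant, so the two base points must give the same result. With Eq. (30), this means that

$$
v_{-\alpha}(L)^\dagger\big[\Psi_{q+1}-E_\alpha(L_{q+1})\Psi_q\big]=0\qquad\text{for all }L>0 .
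$$

Since $Z_{-\alpha}^\dagger$ is injective, the bracket vanishes. Induction on $q$ gives, for every $n\ge2$,

$$
\boxed{\;
S_{(n)}=R(\alpha_n)\,v_{-\alpha_n}(L_n)^\dagger\,E_{\alpha_{n-1}}(L_{n-1})\cdots E_{\alpha_2}(L_2)\,v_{\alpha_1}(L_1)\,\gamma_1R(\alpha_1)^{-1}\;}
\tag{32}
$$

Each segment contributes $e^{-LM}$, and each corner with deflection $\phi$ contributes $e^{-\phi\kappa}$. Each end contributes $\sqrt{c_j}$ times a spinor. No Wilson loop and no integration is left, and the only data are $M_j$ and $b_j$.

Formula (32) is analytic in the angles. The values $\alpha_q=i\eta_q$ describe Minkowskian lines whose segments are spacelike and point to the same side, with rapidities $\eta_q$. The corner matrices are then unitary, and

$$
S_{(n)}=\sum_{j_1,\dots,j_n}\sqrt{c_{j_1}c_{j_n}}\;e^{-\sum_qM_{j_q}L_q}
\prod_{q=1}^{n-1}\big(e^{-i(\eta_{q+1}-\eta_q)\kappa}\big)_{j_{q+1}j_q}\,
R(i\eta_n)\,\chi_{j_n}\chi_{j_1}^\dagger\,\gamma_1R(-i\eta_1). \tag{33}
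$$

By Eq. (3), this sum converges absolutely for $\mathrm{Re}\,L_q>0$. Future-directed timelike lines are its boundary values at imaginary $L_q$.

## 7. Line dependence of the singularities

We return to real angles. Consider first two segments of equal length $L$, with deflection $0<|\phi|<\pi$. The vector $y=v(L)\chi_1$ has components of odd index only, and $\kappa$ anticommutes with $\mathrm{diag}(\epsilon_j)$. Equation (22) therefore gives

$$
\|S_{(2)}\|\ge\langle y,e^{-\phi\kappa}y\rangle=\langle y,\cosh(\phi\kappa)\,y\rangle\ge c_1\,e^{-2M_1L}. \tag{34}
$$

In Sec. 2 of Ref. [7], $S_{(2)}$ was equated with the product of $S$ and the triangular Wilson loop average. That product contains the factor $e^{-\sigma L^2|\sin\phi|/2}$ and violates Eq. (34) at large $L$. The factorization is thus not valid in general. It does hold for collinear points, which are the only ones needed in Eq. (12).

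To locate the singularities, we need the behavior of $E_\alpha(L)$ at large $L$. We use the argument of Aguilar and Combes [16]. For imaginary $\alpha$, the operator $E_\alpha(L)$ is unitarily equivalent to the compact operator $e^{-LM}$. By analyticity it is compact throughout the open strip.

Its nonzero eigenvalues are branches of analytic functions of $\alpha$. They do not change under imaginary shifts of $\alpha$, which are unitary transformations. They are therefore constant, simple, and equal to $e^{-M_jL}$. Let $P_j(\alpha)$ be their spectral projectors, which are independent of $L$ by continuation. The semigroup property and the spectral radius formula give, for every $k$,

$$
E_\alpha(L)=\sum_{j\le k}e^{-M_jL}P_j(\alpha)+o(e^{-M_kL}),\qquad L\to\infty . \tag{35}
$$

An expansion of the same type holds for $v_\alpha(L)=E_\alpha(L-L_0)\,v_\alpha(L_0)$, with $L_0>0$ fixed.

Now set $x'=0$, fix the shape of a monotone line, and let it rotate and dilate with $x$. Then $L_q=\lambda_q|x|$, with constant $\lambda_q$. This defines a rotation-covariant function of $x$, as the straight line does. Inserting Eq. (35) into Eq. (32) yields an asymptotic expansion in exponentials $e^{-\mu|x|}$, with

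$$
\mu=\lambda_1M_{j_1}+\lambda_2M_{j_2}+\dots+\lambda_nM_{j_n}. \tag{36}
$$

By covariance, each coefficient has the form $C_0+\gamma\cdot\hat x\,C_1$, with constant matrices $C_0$ and $C_1$. The corresponding Fourier transform is

$$
\int d^2x\,e^{-ip\cdot x}\,(C_0+\gamma\cdot\hat x\,C_1)\,e^{-\mu|x|}
=2\pi\,\frac{\mu\,C_0-i\gamma\cdot p\,C_1}{(p^2+\mu^2)^{3/2}} . \tag{37}
$$

For any $\Lambda$, subtracting finitely many terms leaves a remainder that is $O(e^{-\Lambda|x|})$ at infinity. By Eq. (21), it is $O(1/|x|)$ at the origin. Its transform is thus analytic for $|\mathrm{Im}\,p|<\Lambda$. All singularities are consequently timelike branch points of power $-3/2$, and they can occur only at the masses (36).

For a line that is not straight, the triangle inequality gives $\sum_q\lambda_q>1$. Its Green's function is therefore *regular* at $p^2=-M_1^2$, where $S$ is singular.

For two segments, the displaced threshold $(\lambda_1+\lambda_2)M_1$ is always present. Indeed, the coefficient of $e^{-M_1(L_1+L_2)}$ depends only on the angles, and Eq. (34) shows that it cannot vanish.

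The line independence expected in [8] thus holds only in a weaker form. The masses $M_j$ attached to an individual segment, and the power $-3/2$, are the same for all monotone lines. The positions of the singularities in $p^2$ are not.

## 8. Conclusion

The system of polygonal quark Green's functions of two-dimensional QCD at large $N_c$ has been solved in terms of its first member. The averaged propagator in the radial gauge is itself the two-segment function, and its self-energy involves only straight lines. This observation removes the hypothesis on self-intersecting contours and makes all the higher equations linear.

Their solution is the factorially convergent series (26) for arbitrary lines, and the finite product (32) for monotone ones. For a monotone line of fixed shape, the thresholds are sums of the dynamical masses weighted by the relative lengths of the segments.

The derivation uses the Gaussian character of the two-dimensional gluon field and large-$N_c$ factorization. It does not extend directly to four dimensions or to finite $N_c$. It does provide exact results, for any number of segments, against which truncations of the polygonal equations can be tested.
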